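# Spielberg's formula without virtual localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spielberg expressed the genus-zero Gromov–Witten invariants of a smooth projective toric variety as a sum over decorated trees. We derive his formula from classical localization and the splitting axiom. An elementary lemma shows that the contribution of a tree factors over its vertices and edges, and each factor is computed on a smooth moduli space. The proof uses no virtual localization theorem, no virtual normal bundle, and no obstruction theory on the fixed loci.

## 1. The theorem and what is new

### Notation

We work over $\mathbb C$, with rational Chow groups. Let $X$ be a smooth projective toric variety with torus $T$. Let $\rho_1,\dots,\rho_n$ be its ray generators and $Z_1,\dots,Z_n$ the equivariant classes of its toric divisors. We identify maximal cones with fixed points.

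Write $\sigma\diamond\gamma$ when two maximal cones share a facet. They are then joined by an invariant line $\ell_{\sigma\gamma}\cong\mathbb P^1$, and these lines are all the irreducible invariant curves [Fu]. Let $\omega^\sigma_\gamma$ be the weight of $T_\sigma\ell_{\sigma\gamma}$. Writing $\operatorname{eu}$ for the equivariant Euler class, put
$$\omega^\sigma_{\rm tot}=\operatorname{eu}(T_\sigma X)=\prod_{\gamma\diamond\sigma}\omega^\sigma_\gamma .$$
We have $Z_k|_\sigma=\omega^\sigma_\gamma$ if $\rho_k$ is the generator of $\sigma$ not in $\gamma$, and $Z_k|_\sigma=0$ if $\rho_k\notin\sigma$.

Fix $A\in H_2(X,\mathbb Z)$ and $m\ge0$, with $m\ge3$ if $A=0$. Put $M=\overline M_{0,m}(X,A)$. A *graph* $\Gamma$ is a finite tree with

- a fixed point $\sigma_v$ for each vertex $v$,
- a degree $d_e\ge1$ for each edge $e$,
- a vertex $v(j)$ for each marking $j=1,\dots,m$.

The labels at the ends of each edge $e$ must be joined by an invariant line $\ell_e$, and we require $\sum_e d_e[\ell_e]=A$. Since $X$ is projective, there are finitely many graphs up to isomorphism.

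Let $n(v)$ be the valence $\operatorname{val}(v)$ plus the number of markings at $v$. Call $v$ *stable* if $n(v)\ge3$, and put
$$\mathcal M_\Gamma=\prod_{v\text{ stable}}\overline M_{0,n(v)}.$$
A *flag* $F=(v,e)$ is a vertex with an incident edge. If $v'$ is the other end of $e$, put $\omega_F=\omega^{\sigma_v}_{\sigma_{v'}}/d_e$. If $v$ is stable, let $\psi_F$ be the cotangent class on $\overline M_{0,n(v)}$ at the point indexed by $e$.

Let $e$ be an edge with end labels $\sigma,\sigma'$, and write $d=d_e$ and $\omega=\omega^\sigma_{\sigma'}$. For $\gamma\diamond\sigma$ put $\lambda_e^\gamma=d\,(Z_k\cdot\ell_e)$, where $\rho_k$ is the generator of $\sigma$ not in $\gamma$. With empty products equal to $1$, define
$$
h_e=\frac{(-1)^d\,d^{2d}}{(d!)^2\,\omega^{2d}}
\prod_{\substack{\gamma\diamond\sigma\\ \gamma\ne\sigma'}}
\frac{\prod_{\lambda_e^\gamma<b<0}\left(\omega^\sigma_\gamma-\frac bd\,\omega\right)}
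{\prod_{0\le b\le\lambda_e^\gamma}\left(\omega^\sigma_\gamma-\frac bd\,\omega\right)} .
$$
Finally, writing $F_1(v),F_2(v)$ for the flags at a bivalent vertex, put
$$
\Theta_\Gamma=
\prod_v\left(\omega^{\sigma_v}_{\rm tot}\right)^{\operatorname{val}(v)-1}
\prod_{\substack{F=(v,e)\\ n(v)\ge3}}\frac1{\omega_F-\psi_F}
\prod_{\substack{F=(v,e)\\ n(v)=1}}\omega_F
\prod_{\operatorname{val}(v)=n(v)=2}\frac1{\omega_{F_1(v)}+\omega_{F_2(v)}}
\prod_e h_e .
$$

**Theorem** (Spielberg [Sp, §7.4]). *For all $\alpha_1,\dots,\alpha_m\in A_T^*(X)$, the equivariant Gromov–Witten invariant is*
$$
\int_{[M]^{\rm vir}}\prod_{j=1}^m\operatorname{ev}_j^*\alpha_j
=\sum_\Gamma\frac{\prod_{j}\alpha_j|_{\sigma_{v(j)}}}{|\operatorname{Aut}\Gamma|\,\prod_e d_e}\int_{\mathcal M_\Gamma}\Theta_\Gamma. \tag{1}
$$

Spielberg's statement is the case $\alpha_j=\prod_kZ_k^{l_{j,k}}$, with total degree equal to the virtual dimension. The left side is then the ordinary Gromov–Witten invariant. In any degree, the left side is a polynomial in the weights whose constant term is the ordinary invariant.

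In his notation, $\Theta_\Gamma=1/e^{T_N}(N_\Gamma^{\rm virt})$, $\psi_F=e_F$ and $|\operatorname{Aut}\Gamma|\prod d_e=|\mathbf A_\Gamma|$. He writes a character $u$ of $T$ as $\sum_k\langle u,\rho_k\rangle\omega_k$.

### Earlier proofs

Kontsevich [Ko] proved the formula for projective space, where $M$ is smooth. For general $X$, the stack $M$ is singular, and Spielberg used the virtual localization theorem of Graber and Pandharipande [GP]. Liu [Li] extended the formula to all genera, and Liu and Sheshmani [LS] to GKM manifolds. Recent treatments include [HM] and [Mi].

All the proofs I know have three parts.

1. Invoke the virtual localization theorem. This has newer proofs in [CKL] and [AKLPR], which combine the concentration theorem with virtual pullbacks.
2. Identify each fixed substack and the virtual class of its induced obstruction theory.
3. Compute the virtual normal bundle from the moving parts of $\operatorname{Ext}^i(\Omega_C(\sum x_j),\mathcal O_C)$ and $H^i(C,f^*T_X)$, for $i=0,1$, in families of nodal curves.

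### What is new

The formula is Spielberg's; the contribution here is the proof. It omits parts 1 and 2. It replaces part 3 by a list of monomials on a single $\mathbb P^1$. Fixed loci enter only as reduced closed substacks.

In their place we use the splitting axiom. This is one of the defining properties of Gromov–Witten classes. It holds for every smooth projective target and says nothing about fixed points. The link between splitting and localization is Lemma 1, which concerns arbitrary cycle classes and ordinary Gysin maps.

Several ideas are borrowed. The description of fixed maps and the weight count on one edge go back to [Ko]. Lemma 1 adapts the proof of [EG, Theorem 2]. Factorization at nodes is familiar as a consequence of the localization formula, notably in Givental's recursions [Gi]. Here we prove the factorization first and deduce the formula from it.

## 2. Quoted results

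All Chow groups are $T$-equivariant and tensored with the fraction field of $A_T^*(\mathrm{pt})$. We take Chow groups only of Deligne–Mumford stacks with quasi-projective coarse space. For such a $T$-stack $Y$, let $Y^T$ be the *reduced* closed substack of points whose isomorphism class is fixed. A *fixed component* is a connected component of $Y^T$.

**Concentration.** *Pushforward $A_*^T(Y^T)\to A_*^T(Y)$ is an isomorphism.*

This is [EG, Theorem 1] applied to the coarse space, which has the same rational Chow groups [Vi, §6].

Thus every class $\alpha$ on $Y$ is uniquely a sum of classes pushed forward from the fixed components $S$. We call these the *residues* $\operatorname{res}_S\alpha\in A_*^T(S)$. By uniqueness, residues commute with exterior products. For the same reason, they can be computed on any invariant open neighbourhood of $S$.

**Gysin maps** ([Vi, §3], [BF, §7]). A *regular local immersion* $j$ is a representable, unramified, local complete intersection morphism. It has a normal bundle $N$. For each base change $D\to Y$ of $j$ there is a map $j^!:A_*^T(Y)\to A_*^T(D)$, which commutes with proper pushforward. It sends a cycle $[V]$ to the intersection of the zero section of $N$ with the normal cone of $D\times_YV\to V$. We keep the notation $j^!$ when $D$ is replaced by an open and closed substack.

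**Two properties of the virtual class.** We use Behrend's class [Be]. Let $\mathfrak M_{0,m}$ be the smooth stack of prestable curves, and let $\pi$ and $f$ denote the universal curve and map over $M$.

**(V1) Smooth case.** *If an invariant open substack $W\subset M$ is smooth over $\mathfrak M_{0,m}$, then $R^1\pi_*f^*T_X$ is locally free on $W$, and*
$$[M]^{\rm vir}|_W=\operatorname{eu}(R^1\pi_*f^*T_X)\cap[W].$$

For the second property, fix a pattern for gluing marked rational curves, indexed by $p$, into a connected $m$-marked curve of genus zero. Let $Q$ be the set of nodes created. The gluing map
$$\xi:\prod_p\mathfrak M_{0,n_p}\to\mathfrak M_{0,m}$$
is a finite regular local immersion. Its normal bundle is $\bigoplus_{q\in Q}L_q'\otimes L_q''$, where $L'_q,L''_q$ are the tangent lines to the two branches at $q$. See [ACG, Chapters XII–XIII] for stable curves and [BS] for prestable curves.

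Choose classes $A_p$ with sum $A$, and put $M_p=\overline M_{0,n_p}(X,A_p)$. Let $D\subset\prod_pM_p$ be the closed substack where the maps agree at the points to be glued. There are two morphisms
$$\prod_pM_p\ \hookleftarrow\ D\ \xrightarrow{\ g\ }\ M. \tag{2}$$
The left one is a base change of the diagonal $\Delta:X^Q\to(X\times X)^Q$. The right one is the open and closed part of the base change of $\xi$ on which the degrees are the $A_p$.

**(V2) Splitting axiom.** *On $D$ we have*
$$\xi^![M]^{\rm vir}=\Delta^!\prod_p[M_p]^{\rm vir}.$$

Property (V1) is [BF, Proposition 7.3]. Property (V2) is base change [BF, Proposition 7.2] together with the product and edge-cutting axioms [Be, Theorem 6, Axioms II and III]. Those two axioms are applications of [BF, Propositions 7.4 and 7.5].

The four propositions hold over any smooth base. They therefore apply, over $\mathfrak M_{0,m}\times E/T$, to the mixed spaces $M\times^TE$ that define equivariant Chow groups. This gives the usual equivariant forms stated above.

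## 3. Residues and Gysin maps

**Lemma 1.** *Let $j$ be a finite equivariant regular local immersion with normal bundle $N$. Let $g:D\to Y$ be an open and closed part of an equivariant base change of $j$. Let $B\subset D$ and $S\subset Y$ be fixed components with $g(B)\subset S$. Suppose that every geometric fibre of $B\to S$ has exactly $k$ points. Then $B\to S$ is étale of degree $k$, and for every $\alpha\in A_*^T(Y)$,*
$$\operatorname{res}_B(j^!\alpha)=\operatorname{eu}(N)\cap g^*\operatorname{res}_S\alpha .$$

*Proof.* Since $g$ is finite and $T$ is connected, $g^{-1}(Y^T)=D^T$ as sets. So $B$ is the support of a connected component $B'$ of $D\times_YS$.

The map $B'\to S$ is finite and unramified, so all its fibres have length $k$. A coherent sheaf of constant fibre dimension on a reduced stack is locally free. Hence $B'\to S$ is flat, and therefore étale. In particular $B'$ is reduced, so $B'=B$.

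Write $\alpha$ as the sum of its residues and apply $j^!$. Since $j^!$ commutes with pushforward, uniqueness of residues shows that $\operatorname{res}_B(j^!\alpha)$ is the part of $j^!\operatorname{res}_S\alpha$ lying on $B$. The normal cone of an étale map is the zero section. By the definition of $j^!$, that part is $\operatorname{eu}(N)\cap g^*\operatorname{res}_S\alpha$. ∎

Take $j$ to be the inclusion of a smooth fixed component $B$ in a stack $W$ as in (V1). The lemma then gives the classical formula
$$\operatorname{eu}(N_{B/W})\cap\operatorname{res}_B[M]^{\rm vir}=\operatorname{eu}(R^1\pi_*f^*T_X)\cap[B]. \tag{3}$$

## 4. Proof of the theorem

### Step 1. Fixed maps and their pieces

Suppose the isomorphism class of a stable map $f:C\to X$ is fixed. Then $f(C)$ is invariant. So is the finite set of images of the nodes, markings, contracted components and ramification points. Since $T$ is connected, this finite set lies in $X^T$.

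Each non-contracted component therefore covers an invariant line and is unbranched away from the two fixed points of that line. Such a cover is $z\mapsto z^d$, and its nodes and markings lie in $\{0,\infty\}$. Conversely, a stable map built from such covers and from components contracted to fixed points is fixed, because the action of $T$ is undone by rescaling each coordinate $z$.

A fixed map has a graph. Its vertices are the connected components of $f^{-1}(X^T)$, and its edges are the non-contracted components of $C$. By stability, a vertex is a curve if $n(v)\ge3$ and a point otherwise. Let $S_\Gamma\subset M^T$ be the locus of maps with graph $\Gamma$.

Cut a map in $S_\Gamma$ at every node that lies on a non-contracted component, and mark the new points. The set $Q$ of cut nodes has one element for each flag at a stable vertex, and one for each vertex with $\operatorname{val}(v)=n(v)=2$. Each resulting piece $p$ varies in a smooth closed substack $B_p$ of a moduli space $M_p$ of stable maps.

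- A stable vertex $v$ gives $B_v=\{\sigma_v\}\times\overline M_{0,n(v)}$ inside $M_v=X\times\overline M_{0,n(v)}$.
- An edge $e$ gives the cover $z\mapsto z^{d_e}$ of $\ell_e$. Its end at a vertex $v$ is marked unless $n(v)=1$. Here $B_e\subset M_e$ is a single point with automorphism group $\mu_{d_e}$.

Form diagram (2) for these pieces, and put $B=\prod_pB_p\subset D$. Then $g(B)=S_\Gamma$, so $S_\Gamma$ is closed and connected. The finitely many $S_\Gamma$ partition $M^T$, so they are the fixed components of $M$. The same argument shows that $B_p$ is a fixed component of $M_p$. Hence $B$ is a fixed component of both $\prod_pM_p$ and $D$.

Consider the fibre of $B\to S_\Gamma$ over a given stable map. A point of this fibre is a labelling of the pieces and cut nodes of the map by those of $\Gamma$, preserving incidences, images, degrees and markings. This is the same as an isomorphism between the graph of the map and $\Gamma$. So every fibre has $|\operatorname{Aut}\Gamma|$ points.

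### Step 2. The residue of one piece

**Lemma 2.** *For a stable vertex $v$ and for an edge $e$,*
$$
\operatorname{res}_{B_v}[M_v]^{\rm vir}=\frac{[B_v]}{\omega^{\sigma_v}_{\rm tot}},
\qquad
\operatorname{res}_{B_e}[M_e]^{\rm vir}=h_e\Big(\prod_{F}\omega_F\Big)[B_e],
$$
*where $F$ runs over the unmarked ends of $e$.*

*Proof.* The space $M_v=X\times\overline M_{0,n(v)}$ is smooth over $\mathfrak M_{0,n(v)}$, and $R^1\pi_*f^*T_X=0$ on it. The normal bundle of $B_v$ is $T_{\sigma_v}X$. So (3) gives the first formula.

Now let $e$ have degree $d$ and end labels $\sigma,\sigma'$, and put $\omega=\omega^\sigma_{\sigma'}$. The affine chart at $\sigma$ has a coordinate $x$ along $\ell_e$ and coordinates $y_\gamma$ along the other lines $\ell_{\sigma\gamma}$. The chart at $\sigma'$ has coordinates $1/x$ and $y_\gamma/x^{a_\gamma}$, where $a_\gamma$ is the degree on $\ell_e$ of the toric divisor $y_\gamma=0$. Thus the union $U$ of these two charts is the total space of $\bigoplus_\gamma\mathcal O(a_\gamma)$ over $\ell_e$, and $da_\gamma=\lambda_e^\gamma$.

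Let $H$ be the scheme of maps $\mathbb P^1\to U$ of class $d[\ell_e]$. Such a map consists of a degree-$d$ map $\mathbb P^1\to\ell_e$ and a section of the pullback of each $\mathcal O(a_\gamma)$. The degree-$d$ maps form an open subset of $\mathbb P^{2d+1}$. The cohomology groups of the pulled-back bundles have constant dimension there. By cohomology and base change, $H$ is a vector bundle over this open set, so $H$ is smooth.

Let $G\subset\mathrm{PGL}_2$ be the subgroup fixing the marked ends. The maps with smooth domain and image in $U$ form an invariant open neighbourhood $W=[H/G]$ of $B_e$ in $M_e$. It is smooth over $[\mathrm{pt}/G]$, which is open in the stack of prestable curves. So (3) applies. For the map $f$ given by $x=z^d$, $y_\gamma=0$, we have
$$
N_{B_e/W}=H^0(f^*T_X)/\operatorname{Lie}G,
\qquad
f^*T_X=\mathcal O(2d)\oplus\bigoplus_\gamma\mathcal O(\lambda_e^\gamma).
$$

A finite cover of $T$ acts on the domain, scaling $z$ with weight $\omega/d$, and this makes $f$ equivariant. We have $H^1(\mathcal O(2d))=0$. The other spaces have the following monomial bases, with Čech representatives for $H^1$.

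| Space | Basis | Weights |
|---|---|---|
| $H^0(\mathcal O(2d))$ | $z^b\partial_x$ for $0\le b\le 2d$ | $\omega-\frac bd\omega$ |
| $H^0(\mathcal O(\lambda_e^\gamma))$ | $z^b\partial_{y_\gamma}$ for $0\le b\le\lambda_e^\gamma$ | $\omega^\sigma_\gamma-\frac bd\omega$ |
| $H^1(\mathcal O(\lambda_e^\gamma))$ | $z^b\partial_{y_\gamma}$ for $\lambda_e^\gamma<b<0$ | $\omega^\sigma_\gamma-\frac bd\omega$ |
| $\operatorname{Lie}G$ | $z\partial_z$; also $\partial_z$ if $0$ is unmarked, and $z^2\partial_z$ if $\infty$ is unmarked | $0$; also $\omega_F$ for each unmarked end $F$ |

The single zero weight in the first row cancels the one in the last row. The remaining weights in the first row have product $(-1)^d(d!)^2\omega^{2d}/d^{2d}$. No weight in the middle rows is zero, because $\omega^\sigma_\gamma$ and $\omega$ are linearly independent. Hence $\operatorname{eu}(N_{B_e/W})$ is invertible, and (3) gives the second formula. ∎

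### Step 3. Gluing

Put $c_\Gamma=\operatorname{res}_{S_\Gamma}[M]^{\rm vir}$, and take the residue along $B$ of the splitting axiom (V2). On the left, apply Lemma 1 to $\xi$ and $B\to S_\Gamma$, with $k=|\operatorname{Aut}\Gamma|$. On the right, apply it to $\Delta$ and the identity map $B\to B$, with $k=1$. Writing $\sigma_q$ for the image in $X$ of the node $q$, we obtain
$$
\prod_{q\in Q}c_1(L'_q\otimes L''_q)\cap g^*c_\Gamma
=\prod_{q\in Q}\omega^{\sigma_q}_{\rm tot}\cdot\prod_p\operatorname{res}_{B_p}[M_p]^{\rm vir}. \tag{4}
$$

At a flag $F$, the tangent line of the edge piece has first Chern class $\omega_F$. The tangent line of a vertex piece has first Chern class $-\psi_F$. So the factors on the left of (4) are

- $\omega_F-\psi_F$, for each flag at a stable vertex;
- $\omega_{F_1(v)}+\omega_{F_2(v)}$, for each vertex with $\operatorname{val}(v)=n(v)=2$.

The first kind is invertible because $\omega_F\neq0$ and $\psi_F$ is nilpotent. The second is a positive combination of weights of $T_{\sigma_v}X$. Those weights are linearly independent, so it is nonzero and hence invertible.

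On the right of (4), each cut node at $v$ contributes $\omega^{\sigma_v}_{\rm tot}$. By Lemma 2, a vertex piece at $v$ contributes its inverse. A stable vertex has $\operatorname{val}(v)$ cut nodes and one piece. An unstable vertex has $\operatorname{val}(v)-1$ cut nodes and no piece. The exponent of $\omega^{\sigma_v}_{\rm tot}$ is therefore always $\operatorname{val}(v)-1$. Inserting the edge residues from Lemma 2 gives
$$g^*c_\Gamma=\Theta_\Gamma\cap[B].$$

By Lemma 1, the map $B\to S_\Gamma$ is finite étale of degree $|\operatorname{Aut}\Gamma|$. Also $B=\mathcal M_\Gamma\times\prod_e[\mathrm{pt}/\mu_{d_e}]$. Hence
$$
\int_{S_\Gamma}c_\Gamma
=\frac1{|\operatorname{Aut}\Gamma|}\int_Bg^*c_\Gamma
=\frac1{|\operatorname{Aut}\Gamma|\,\prod_ed_e}\int_{\mathcal M_\Gamma}\Theta_\Gamma .
$$

Finally, $[M]^{\rm vir}$ is the sum of the pushforwards of the $c_\Gamma$. On $S_\Gamma$, the evaluation map $\operatorname{ev}_j$ is constant with value $\sigma_{v(j)}$. The projection formula now gives (1). ∎

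**Remark.** The virtual class entered only through (V1) and (V2). So any system of equivariant classes on the spaces $\overline M_{0,m}(X,A)$ with these two properties has the invariants (1).
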